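\documentclass[draftcls,onecolumn,a4paper]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\HH}{{\sf H}}
\newcommand{\Pb}{\mathcal P_{\rm b}}
\newcommand{\Pu}{\mathcal P_{\rm u}}
\newcommand{\Rb}{\widehat R_T^{\rm b}}
\newcommand{\Ru}{\widehat R_T^{\rm u}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Exact Error Exponents for the Estimation of\\ Large Toeplitz Covariance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact exponential decay of the error probability, in spectral norm, of the biased and unbiased sample estimators of a $T\times T$ Toeplitz covariance matrix computed from $N$ independent Gaussian series. For the unbiased estimator, the exponent per series is $x-\log(1+x)$, where $x$ is the error divided by the peak of the spectral density. For the biased estimator it is strictly larger, and is given by a variational problem for a Fredholm determinant. For the centered estimators, the number of series and the error level may depend on $T$ in any way, and the spectral density need only be bounded. This also gives the typical error with its exact constant in every regime. Finally, we compute the exponent of the unbiased estimator in the presence of a rank one signal.
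\end{abstract}

\section{Introduction}

Let $v_0,\dots,v_{N-1}\in\C^T$ be independent records of a centered, circular, stationary Gaussian process with covariances $r_k=\E[v_{n,t+k}v_{n,t}^*]$ and spectral density $\Upsilon$. Put $R_T=[r_{i-j}]_{0\le i,j<T}$ and $M=\|\Upsilon\|_\infty$. The coefficient $r_k$ is usually estimated by summing all available products $v_{n,t+k}v_{n,t}^*$ and dividing either by $NT$ or by $N(T-|k|)$. The resulting Toeplitz matrices are the biased estimator $\Rb$ and the unbiased estimator $\Ru$. Throughout,
\[
h(x)\triangleq x-\log(1+x).
\]
Assuming $\sum|r_k|<\infty$ and $N/T\to c\in(0,\infty)$, Vinogradova, Couillet and Hachem \cite[Theorems 1 and 2]{VCH} proved that, for fixed $x>0$,
\begin{equation}\label{old}
\PP\bigl[\|\Rb-R_T\|>xM\bigr]\le e^{-Nh(x)(1+o(1))},\qquad
\PP\bigl[\|\Ru-R_T\|>xM\bigr]\le e^{-\frac{Nx^2}{4\log T}(1+o(1))}.
\end{equation}

Later work widened the scope of the second bound but kept a logarithmic loss in the exponent. For real data, Kabanava and Rauhut \cite{KR} and Eldar, Li, Musco and Musco \cite{ELMM} obtained nonasymptotic versions, which give consistency when $N\gg\log^2T$. Tian and Yao \cite{TY} treated long memory. The bounds of \cite{VCH,KR} dominate the norm of a Toeplitz matrix by the supremum of its truncated symbol, and this step is not tight. For $N=1$, Xiao and Wu \cite{XW} found the order of magnitude of $\|\Rb\|$. Exact constants are known for Toeplitz matrices with independent coefficients of equal variance, by work of Sen and Vir\'ag \cite{SV} and Onatski \cite{On}. Exact large deviation rates are known for a single Toeplitz quadratic form \cite{BGR}.

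This article shows that neither inequality in \eqref{old} is sharp, and replaces them by the equalities
\begin{equation}\label{new}
\PP\bigl[\|\Rb-R_T\|>xM\bigr]= e^{-NJ(x)(1+o(1))},\qquad
\PP\bigl[\|\Ru-R_T\|>xM\bigr]= e^{-Nh(x)(1+o(1))}.
\end{equation}
The function $J$ does not depend on $\Upsilon$, and $h/\kappa\le J\le2h$ with $\kappa\approx0.687$. These are special cases of a statement valid for arbitrary $N=N(T)$ and $x=x(T)$. With $I=J$ or $I=h$, the centered error exceeds $xM$ with probability $Te^{-NI(x)(1+o(1))}$ whenever $NI(x)\ge\log T$, and its typical size is found by solving $NI(x)=\log T$. For instance, $\|\Ru-R_T\|\sim M\sqrt{2\log T/N}$ when $N\gg\log T$.

The main difficulty is the unbiased estimator near this threshold. For white noise, the first column of the error already has mean square norm about $\log T/N$, so the corners of the matrix cannot be neglected. We cut the time window into scales according to the distance to its ends, bound each scale sharply, and join the scales by Schur complements. The bound on one scale combines three known ideas: Maurey's sampling argument \cite{Pi}, the entropy variational inequality (used for covariance matrices in \cite{Zh}, among others), and localization by a quadratic partition of unity as in the IMS formula \cite{CFKS}. Localization in frequency is also the principle behind \cite{SV}, where the constant $\kappa$ appears.

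Section~\ref{sec:main} states and proves the results for pure noise. Section~\ref{sec:signal} adds a rank one signal. One technical lemma is proved in the Appendix.

{\it Notations:} $\|\cdot\|$ is the spectral, Euclidean or $L^2$ norm, and $\|\cdot\|_F$ is the Frobenius or Hilbert--Schmidt norm. The principal submatrix of $Z$ on an index set $\I$ is $Z_\I$. Integrals over frequencies $\lambda,\mu$ use the uniform probability on $\R/2\pi\Z$. Vectors are extended by zero to $\Z$, and $\hat u(\lambda)=\sum_tu_te^{-\imath t\lambda}$. For $f\in L^2(\R)$, $\hat f(\xi)=\int f(t)e^{-\imath t\xi}dt$. We set $d(\lambda)=T^{-1/2}(e^{\imath t\lambda})_{0\le t<T}$ and $D_\lambda=\diag(e^{\imath t\lambda})_{0\le t<T}$. The letter $C$ denotes absolute constants.

\section{Exact performance of the two estimators}\label{sec:main}

\subsection{Model, assumptions, and results}

Let $v_0,\dots,v_{N-1}$ be independent $\mathcal{CN}(0,R_T)$ vectors and $S=N^{-1}\sum_nv_nv_n^\HH$. For a $T\times T$ matrix $A$, put $A^{(k)}=\sum_{i-j=k}A_{ij}$ and
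\[
\Pb(A)=\Bigl[\frac{A^{(i-j)}}{T}\Bigr]_{i,j},\qquad
\Pu(A)=\Bigl[\frac{A^{(i-j)}}{T-|i-j|}\Bigr]_{i,j}.
\]
Then $\Rb=\Pb(S)$ and $\Ru=\Pu(S)$. Both maps are self-adjoint for the Frobenius inner product and commute with conjugation by $D_\lambda$. The map $\Pu$ is the orthogonal projection onto Toeplitz matrices.

For $f\in L^2(\R)$ let
\[
a_f(\tau)=\int f(t+\tau)f(t)^*dt=\frac1{2\pi}\int_\R|\hat f(\xi)|^2e^{\imath\tau\xi}d\xi,
\]
and let $A_f$ be the operator on $L^2[0,1]$ with kernel $a_f(t-t')$. It is nonnegative and has trace $\|f\|^2$. With $f$ ranging over the unit vectors of $L^2[0,1]$, define
\begin{equation}\label{J}
J(x)\triangleq\inf_f\ \sup_{0\le\theta<1/\|A_f\|}\bigl\{\theta(1+x)+\log\det(1-\theta A_f)\bigr\},
\qquad \kappa\triangleq\sup_f\|A_f\|.
\end{equation}

The two upper bounds hold for any covariance matrix $R_T$, Toeplitz or not.

\begin{theorem}\label{th:b}
For every $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$ such that, for all $T\ge C_\varepsilon$, $N\ge1$, $x>0$ and $R_T$,
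\[
\PP\bigl[\|\Rb-\E\Rb\|>x\|R_T\|\bigr]\le C_\varepsilon T\exp\bigl(-(1-\varepsilon)NJ(x)\bigr).
\]
\end{theorem}

\begin{theorem}\label{th:u}
For all $T\ge1$, $N\ge1$, $x>0$ and $R_T$, with $s=Nh(x)$,
\[
\PP\bigl[\|\Ru-\E\Ru\|>x\|R_T\|\bigr]\le CT\exp\bigl(-s+s^{4/5}\bigr).
\]
\end{theorem}

They are attained by every process satisfying the following condition.

\begin{assumption}\label{as}
$R_T=[r_{i-j}]$ with $r_k=\int\Upsilon(\lambda)e^{\imath k\lambda}d\lambda$, where $\Upsilon\ge0$ has essential supremum $M\in(0,\infty)$.
\end{assumption}

Under this assumption $\|R_T\|\le M$ and $\E\Ru=R_T$. We write $\Upsilon_T(\lambda)=d(\lambda)^\HH R_Td(\lambda)$ for the Fej\'er mean of $\Upsilon$. It is at most $M$ and converges to $\Upsilon$ in $L^1$.

\begin{theorem}\label{th:sharp}
Let Assumption~\ref{as} hold, and let $(\widehat R_T,I)$ be either $(\Rb,J)$ or $(\Ru,h)$. Let $T\to\infty$, with $N=N(T)\ge1$ and $x=x(T)>0$ arbitrary. Put $s=NI(x)$ and $p_T=\PP[\|\widehat R_T-\E\widehat R_T\|>xM]$.
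\begin{enumerate}
\item If $s\ge\log T$, then $p_T=T\exp(-s(1+o(1)))$.
\item If $\limsup s/\log T<1$, then $p_T\to1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Under Assumption~\ref{as}, for any $N=N(T)\ge1$,
\[
\frac{\|\Rb-\E\Rb\|}{M\,J^{-1}(N^{-1}\log T)}\to1,\qquad
\frac{\|\Ru-R_T\|}{M\,h^{-1}(N^{-1}\log T)}\to1
\qquad\text{in probability.}
\]
If $N/\log T\to\infty$ and $x$ is fixed, the second equality in \eqref{new} holds. So does the first when $\Upsilon$ is continuous, in particular when $\sum|r_k|<\infty$.
\end{corollary}

The corollary follows from Theorem~\ref{th:sharp} and the scaling inequalities \eqref{scale} below. For its last sentence, observe that $\|\E\Rb-R_T\|\le\|\Upsilon_T-\Upsilon\|_\infty\to0$ by Fej\'er's theorem. These results identify exponents only. We do not determine the subexponential factors, nor whether the term $s^{4/5}$ can be removed.

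\begin{remark}
The exponent $h$ cannot be improved by a uniformly consistent estimator. Suppose that $\Upsilon$ is bounded away from zero, that $N/\log T\to\infty$, and that $\widetilde R_T$ is consistent along every norm-bounded sequence of Toeplitz covariances, as $\Ru$ is by Theorem~\ref{th:u}. We use Bahadur's change of measure \cite{Ba}. Since $R_T^{-1}$ is dominated by the Toeplitz matrix of $1/\Upsilon$, there are vectors $d=d(\lambda_T)$ with $d^\HH R_T^{-1}d\le1/M+o(1)$. For $x'>x$, let $\PP'$ be the law of the data under the Toeplitz covariance $R_T+x'Mdd^\HH$. Its relative entropy with respect to $\PP$ is $Nh(x'Md^\HH R_T^{-1}d)$, and it gives the event $\mathcal E=\{\|\widetilde R_T-R_T\|>xM\}$ a probability tending to one. The relative entropy is at least $-\PP'[\mathcal E]\log\PP[\mathcal E]-\log2$. Letting $x'\downarrow x$ gives $\PP[\mathcal E]\ge e^{-Nh(x)(1+o(1))}$. Thus $\Rb$ obtains its larger exponent at the price of uniform consistency.
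\end{remark}

\subsection{Basic facts on rate functions and quadratic forms}

Let $\psi(\theta)=-\theta-\log(1-\theta)$ for $\theta<1$ and $\psi(\theta)=\infty$ otherwise, so that $\psi(\theta)=\sum_{j\ge2}\theta^j/j$ for $|\theta|<1$. For a sequence $\sigma_1\ge\sigma_2\ge\dots\ge0$ with sum one, put
\[
I_\sigma(x)=\sup_{\theta\ge0}\{\theta x-\Lambda(\theta)\},\qquad\Lambda(\theta)=\sum_j\psi(\theta\sigma_j).
\]
Then $h=I_{(1,0,\dots)}$ and $J=\inf_fI_{\sigma(f)}$, where $\sigma(f)$ lists the eigenvalues of $A_f$.

\begin{lemma}\label{lm:rate}
With $v=\sum_j\sigma_j^2$,
\begin{equation}\label{sandwich}
\max\{h(x)/\sigma_1,\ vh(x/v)\}\le I_\sigma(x)\le\min\{x/\sigma_1,\ h(x)/v\}.
\end{equation}
Each of the functions $I=I_\sigma,h,J$ satisfies
\begin{equation}\label{scale}
aI(x)\le I(ax)\le a^2I(x)\qquad(a\ge1),
\end{equation}
and is therefore continuous and increasing. Moreover $h/\kappa\le J\le2h$ and $\kappa<0.79$.
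\end{lemma}

\begin{proof}
The function $t\mapsto\psi(\theta t)/t$ is increasing and convex. Hence $\psi(\theta v)/v\le\Lambda(\theta)\le\psi(\theta\sigma_1)/\sigma_1$. Also $\Lambda\le v\psi$, and $\Lambda(\theta)=\infty$ for $\theta\ge1/\sigma_1$. This gives \eqref{sandwich}. The inequalities \eqref{scale} follow from $\Lambda\ge0$ and $\Lambda(a\theta)\ge a^2\Lambda(\theta)$. For $f=1$ we have $\tr A_f^2=\int_{-1}^1(1-|\tau|)^3d\tau=1/2$, so \eqref{sandwich} yields the bounds on $J$.

Since $\langle A_fg,g\rangle=(2\pi)^{-1}\int|\hat f|^2|\hat g|^2$, the Cauchy--Schwarz inequality gives $\kappa=\sup_f\int|a_f|^2$. It also gives $|a_f|\le1$ and $\int_{-1}^1|a_f(\tau)|^2(1-|\tau|)^{-1}d\tau\le1$. With $c=e^{-1/2}$, it follows that
\[
\kappa\le c+\int_{-1}^1\Bigl(1-\frac c{1-|\tau|}\Bigr)_+d\tau=2-2c<0.79.\qedhere
\]
\end{proof}

The constant $\kappa=\sup_f\|f*f\|^2$ goes back to \cite{GRR}. Its square root is the number $0.8288\ldots$ of \cite[Theorem 1]{SV}. The proofs do not use this value.

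Let $\gamma_1,\gamma_2,\dots$ be independent, each the average of $N$ independent standard exponential variables. For a real sequence $\sigma\in\ell^2$, set $X_\sigma=\sum_j\sigma_j(\gamma_j-1)$. If $A$ is Hermitian, $\tr A(S-R_T)$ has the law of $X_\sigma$, where $\sigma$ lists the eigenvalues of $R_T^{1/2}AR_T^{1/2}$.

\begin{lemma}\label{lm:ch}
\emph{(i)} If $\|\sigma\|\le1$, then $\E e^{\pm N\theta X_\sigma}\le e^{N\psi(\theta)}$ for $\theta\ge0$, and $\PP[\pm X_\sigma>x]\le e^{-Nh(x)}$.

\emph{(ii)} If $\sigma$ is as in Lemma~\ref{lm:rate} and $0\le\sigma'_j\le\sigma_j$, then $\PP[\pm X_{\sigma'}>x]\le e^{-NI_\sigma(x)}$.

\emph{(iii)} For fixed $\sigma$ as in Lemma~\ref{lm:rate}, $\PP[X_\sigma>x]=e^{-NI_\sigma(x)(1+o(1))}$ whenever $Nh(x)\to\infty$.
\end{lemma}

\begin{proof}
We have $\log\E e^{\pm N\theta X_\sigma}=N\sum_j\psi(\pm\theta\sigma_j)$. Parts (i) and (ii) are Chernoff bounds, using respectively $\psi(\pm\theta\sigma_j)\le\sigma_j^2\psi(\theta)$ and $\psi(\pm\theta\sigma'_j)\le\psi(\theta\sigma_j)$.

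For (iii), we may assume that $x$ converges in $[0,\infty]$. If the limit is positive and finite, then $N\to\infty$ and Cram\'er's theorem applies. If it is zero, then $Nx^2\to\infty$, and the moderate deviation theorem for i.i.d.\ variables with an exponential moment \cite[Theorem 3.7.1]{DZ} gives the probability $\exp(-Nx^2(1+o(1))/(2v))$. By \eqref{sandwich}, $I_\sigma(x)\sim x^2/(2v)$. If the limit is infinite, then $X_\sigma\ge\sigma_1\gamma_1-1$ gives $\PP[X_\sigma>x]\ge e^{-N(1+x)/\sigma_1}$. We conclude by (ii), since $I_\sigma(x)\sim x/\sigma_1$.
\end{proof}

We shall also use two standard inequalities. Bernstein's inequality states that $\|q'\|_\infty\le m\|q\|_\infty$ for a trigonometric polynomial $q$ of degree $m$. The Hoffman--Wielandt inequality states that the ordered eigenvalues of nonnegative Hilbert--Schmidt operators $A,B$ differ by at most $\|A-B\|_F$ in $\ell^2$.

\subsection{Biased estimator: proof of Theorem \ref{th:b}}

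Assume $\|R_T\|=1$ and put $\delta=\varepsilon/36$. The matrix $Z=\Pb(S-R_T)$ has symbol $z(\lambda)=d(\lambda)^\HH(S-R_T)d(\lambda)$, so that $u^\HH Zu=\int z|\hat u|^2$. For $f\in L^2(\R)$ define
\[
X(\lambda,f)=\frac1{2\pi}\int_\R z(\lambda+\xi/T)|\hat f(\xi)|^2d\xi=\tr D_\lambda A_{f,T}D_\lambda^\HH(S-R_T),
\]
where $A_{f,T}=[T^{-1}a_f((i-j)/T)]_{i,j}$ is nonnegative. We reduce $\|Z\|$ to $O(T)$ such forms.

Fix a smooth unit vector $\phi\in L^2(\R)$ supported in $[0,\delta]$. Given a unit vector $u\in\C^T$, let
\[
f_\lambda(t)=\sum_ju_je^{-\imath j\lambda}\phi(t-j/T),\qquad\text{so that}\qquad\hat f_\lambda(\xi)=\hat u(\lambda+\xi/T)\hat\phi(\xi).
\]
Integration in $\lambda$ gives
\[
\int X(\lambda,f_\lambda)d\lambda=u^\HH Zu,\qquad\int\|f_\lambda\|^2d\lambda=1,\qquad\int\|f_\lambda'\|^2d\lambda=\|\phi'\|^2.
\]
Let $\mathcal K$ be the set of unit vectors of $L^2(\R)$ supported in $[0,1+\delta]$ with $\|f'\|^2\le\|\phi'\|^2/\delta$. It is compact in $L^2$. By Markov's inequality, the frequencies with $f_\lambda/\|f_\lambda\|\notin\mathcal K$ have mass at most $\delta$ under $\|f_\lambda\|^2d\lambda$. Hence
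\[
\|Z\|\le\sup_{\lambda,\,f\in\mathcal K}|X(\lambda,f)|+\delta\|z\|_\infty.
\]
Take a finite $\delta$-net $\mathcal F\subset\mathcal K$, and a grid $\mathcal G$ of at most $CT/\delta$ frequencies with spacing at most $\delta/T$. For unit vectors $f,g$, Bernstein's inequality gives $|X(\lambda,f)-X(\mu,g)|\le(T|\lambda-\mu|+2\|f-g\|)\|z\|_\infty$. It also gives $\|z\|_\infty\le2\max_{\mathcal G}|z|$. Therefore
\begin{equation}\label{net}
\|Z\|\le\max_{\mathcal G\times\mathcal F}|X(\lambda,f)|+8\delta\max_{\mathcal G}|z|.
\end{equation}

Fix $f\in\mathcal F$ and let $\tilde f(t)=\sqrt{1+\delta}\,f((1+\delta)t)$, a unit vector of $L^2[0,1]$. The operator with kernel $a_f(t-t')$ on $L^2[0,1+\delta]$ is unitarily equivalent to $(1+\delta)A_{\tilde f}$, and $A_f$ is its compression. Thus $\sigma_j(f)\le(1+\delta)\sigma_j(\tilde f)$ for all $j$.

Identify $u\in\C^T$ isometrically with the step function $\sqrt Tu_{\lfloor Tt\rfloor}$. Since $a_f$ is continuous, $\|A_{f,T}-A_f\|_F\to0$. Multiplication on both sides by $R_T^{1/2}$ does not increase the eigenvalues of a nonnegative matrix. So, for $T\ge C_\varepsilon$ and all $\lambda$ and $f\in\mathcal F$, the variable $X(\lambda,f)$ has the law of $(1+\delta)X_{\sigma'}+X_{\sigma''}$ with $0\le\sigma'_j\le\sigma_j(\tilde f)$ and $\|\sigma''\|\le\delta/2$. By Lemma~\ref{lm:ch},
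\[
\PP[|X(\lambda,f)|>(1-16\delta)x]\le2e^{-NJ((1-18\delta)x)}+2e^{-Nh(2x)},\qquad
\PP[|z(\lambda)|>2x]\le2e^{-Nh(2x)}.
\]
Lemma~\ref{lm:rate} gives $J((1-18\delta)x)\ge(1-\varepsilon)J(x)$ and $h(2x)\ge J(x)$. A union bound in \eqref{net} completes the proof.

\subsection{Unbiased estimator: proof of Theorem \ref{th:u}}

Until the last step, $R_T=I_T$. Write $Z=\Pu(S-I_T)=[z_{i-j}]$. For a set of lags $K\subset\{1-T,\dots,T-1\}$, define
\[
Q_K(\lambda)=\Bigl[\frac{\mathbf 1_K(i-j)e^{\imath(i-j)\lambda}}{T-|i-j|}\Bigr]_{i,j},\qquad
\omega(K)=\|Q_K(\lambda)\|_F^2=\sum_{k\in K}\frac1{T-|k|},
\]
and $z_K(\lambda)=\sum_{k\in K}z_ke^{-\imath k\lambda}=\tr Q_{-K}(\lambda)(S-I_T)$. If $u$ is supported on $\I$ and $K=\I-\I$, then
\begin{equation}\label{rep}
u^\HH Zu=\int z_K|\hat u|^2,\qquad
\Bigl\|\int Q_K|\hat u|^2\Bigr\|_F=\|\Pu(uu^\HH)\|_F\le\|u\|^2.
\end{equation}

Let $\rho(t)=\min\{t+1,T-t\}$. This function is $1$-Lipschitz on $\Z$ and positive exactly on $\{0,\dots,T-1\}$. For $0<a<b$, put $\I(a,b)=\{t:a\le\rho(t)<b\}$, a set of at most $2b$ points. Any two points of the window satisfy $T-|t-t'|\ge\rho(t)+\rho(t')-1$, with equality if they lie in different halves. The lags $|k|\le(T-1)/2$ have total weight at most $2$. Hence
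\begin{equation}\label{weight}
\omega\bigl(\I(a,b)-\I(a,b)\bigr)\le2+2\sum_{a\le j<2b}\frac1j\le2\log(b/a)+6.
\end{equation}

The first lemma treats one scale. It is essential that its prefactor is of order $1+a$ and not $T$.

\begin{lemma}\label{lm:block}
Let $0<a<b$ and $\ell\ge1+\log(b/a)$, and let $p\ge\ell$ be an integer. For every $y>0$,
\[
\PP\bigl[\|Z_{\I(a,b)}\|>(1+C\ell/p)y\bigr]\le(1+a)\exp\bigl(Cp\ell-Nh(y)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\I^+=\I(a/2,2b)$ and $K=\I^+-\I^+$, so that $\omega(K)\le C\ell$ by \eqref{weight}. Let $m=\lceil a/2\rceil$ and $\phi_\lambda(t)=m^{-1/2}e^{\imath t\lambda}\mathbf 1_{0\le t<m}$. The Fej\'er kernel $F=|\hat\phi_0|^2$ is a probability density. Since $F(\lambda)/m\le\min\{1,\pi^2/(m\lambda)^2\}$ on $[-\pi,\pi]$ and $t\log^2t\le Ct^{3/4}$ on $[0,1]$,
\begin{equation}\label{fejer}
\int F\log^2(m/F)\le C.
\end{equation}

Let $\nu_0$ be the law of $(\lambda,\mu_1,\dots,\mu_p)$ with density $\prod_iF(\mu_i-\lambda)$, and set
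\[
A=\frac1p\sum_{i=1}^pQ_K(\mu_i),\qquad\beta=\frac{1+\|A\|_F^2}2,\qquad X=\frac{\tr A(S-I_T)}\beta.
\]
Take $\theta=y/(1+y)$ and $\Xi=\int e^{N\theta X}d\nu_0$. As $\|A\|_F\le\beta$, Lemma~\ref{lm:ch}(i) gives $\E\,\Xi\le e^{N\psi(\theta)}$. We show that a large eigenvalue forces $\Xi$ to be large.

Fix the data and a unit vector $u$ supported on $\I(a,b)$. The vector $w_\lambda=u*\phi_\lambda$ is supported on $\I^+$, and
\begin{equation}\label{w}
|\hat w_\lambda(\mu)|^2=|\hat u(\mu)|^2F(\mu-\lambda)\le4b\|w_\lambda\|^2,\qquad
0<\|w_\lambda\|^2\le m,\qquad\int\|w_\lambda\|^2d\lambda=1.
\end{equation}
Define a law $\nu$ by drawing $\lambda$ with density $\|w_\lambda\|^2$, and then the $\mu_i$ independently with density $|\hat w_\lambda|^2/\|w_\lambda\|^2$. Under $\nu$, each $\mu_i$ has density $|\hat u|^2$ and each $\mu_i-\lambda$ has density $F$. By \eqref{rep},
\[
\E_\nu\tr A(S-I_T)=u^\HH Zu,\qquad\|\E_\nu[A\mid\lambda]\|_F\le1.
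\]
Given $\lambda$, the matrix $A$ is an average of $p$ i.i.d.\ terms of Frobenius norm $\omega(K)^{1/2}$. Its centered second and fourth moments are thus at most $\omega(K)/p$ and $48\,\omega(K)^2/p^2$. Consequently
\[
1/2\le\E_\nu\beta\le1+C\ell/p,\qquad\E_\nu\beta^2\le C.
\]

Let $d\nu'=\beta\,d\nu/\E_\nu\beta$. Then $\E_{\nu'}X=u^\HH Zu/\E_\nu\beta$, and \eqref{w} gives
\[
\log\frac{d\nu'}{d\nu_0}\le2\beta+\log m+p\log\frac{4b}m+\sum_{i=1}^p\log\frac m{F(\mu_i-\lambda)}.
\]
By \eqref{fejer} and Cauchy--Schwarz, the relative entropy satisfies ${\rm KL}(\nu'|\nu_0)\le\log m+Cp\ell$. The variational inequality $\log\int e^\Phi d\nu_0\ge\E_{\nu'}\Phi-{\rm KL}(\nu'|\nu_0)$, which is Jensen's inequality, now shows that
\[
u^\HH Zu>(1+C\ell/p)y\quad\Longrightarrow\quad\log\Xi\ge N\theta y-\log m-Cp\ell.
\]
The event on the right does not involve $u$. By Markov's inequality, its probability is at most $m\exp(Cp\ell-Nh(y))$. The same argument applies to $-Z$.
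\end{proof}

The second lemma, proved in the Appendix, controls the interaction of one scale with all the smaller ones. Its first estimate has leading constant one. Its second says that the interaction nearly avoids the large eigenvalues of that scale.

\begin{lemma}\label{lm:link}
Let $s$ exceed a large absolute constant, and let $g=24\log s$. Suppose that $e^g\le a\le T$, $b>a$ and $1+\log(b/a)\le\ell\le\sqrt s$. Put $\I^+=\I(a/2,2b)$. With probability at least $1-CTe^{-s}$, the following holds for all $u\in\C^T$ supported on $\{\rho<ae^{-g}\}$. There is a vector $Gu$, supported on $\I^+$ and equal to $Zu$ on $\I(a,b)$, such that
\[
N\|Gu\|^2\le(\log(b/a)+5)\|u\|^2,\qquad N\|Z_{\I^+}Gu\|\le C\ell\|u\|.
\]
\end{lemma}

We now prove that, for white noise and all $s=Nh(x)$ above an absolute constant,
\begin{equation}\label{white}
\PP[\|Z\|>x]\le T\exp(-s+2s^{7/9}).
\end{equation}
We may assume $\log T\le s-2s^{7/9}$. Set
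\[
L=\lceil s^{1/4}\rceil,\qquad g=24\log s,\qquad\ell=Lg,\qquad x_1=(1-3/L)x.
\]

\emph{Separation of the scales.} For $0\le j<L$, let $\Pi_j$ be the projection on the coordinates $t$ with $\lfloor g^{-1}\log\rho(t)\rfloor\equiv j\pmod L$. Then
\[
\sum_j(I_T-\Pi_j)Z(I_T-\Pi_j)=(L-2)Z+\sum_j\Pi_jZ\Pi_j.
\]
The last sum is block diagonal and has norm at most $\|Z\|$. So $\|Z\|>x$ implies $\|(I_T-\Pi_j)Z(I_T-\Pi_j)\|>x_1$ for some $j$.

Fix $j$. The coordinates kept by $I_T-\Pi_j$ form the sets $\I_q=\I(a_q,b_q)$, $q\ge0$, where
\[
a_q=e^{(j+1)g+(q-1)\ell},\qquad b_q=a_qe^{\ell-g}=a_{q+1}e^{-g}.
\]
We only need the indices with $a_q\le T$. There are at most $s$ of them, and $a_q\ge e^{-\ell}$. Define $\tau_q>0$ by
\begin{equation}\label{tau}
N\tau_q^2/2=Nx_1^2/2-\log(T/a_q).
\end{equation}
Since $Nx_1^2/2\ge Nh(x_1)\ge s-6s^{3/4}$, the right side is at least $s^{7/9}$. Since $h'(t)\le t$,
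\begin{equation}\label{htau}
s\ge Nh(\tau_q)\ge s-6s^{3/4}-\log(T/a_q).
\end{equation}

\emph{The good event.} Let $Y_q=Z_{\I(a_q/2,2b_q)}$. Apply Lemma~\ref{lm:block} with $p=\lceil\sqrt s\rceil$ and $y=(1-Cs^{-1/4}\log s)\tau_q$. By \eqref{scale} and \eqref{htau},
\[
\PP[\|Y_q\|>(1-1/L)\tau_q]\le a_q\exp\bigl(-Nh(\tau_q)+Cs^{3/4}\log s\bigr)\le T\exp\bigl(-s+Cs^{3/4}\log s\bigr).
\]
We take a union bound over $j$ and $q$. Outside an event of probability at most $T\exp(-s+2s^{7/9})$, we have $\|Y_q\|\le(1-1/L)\tau_q$ for all $j,q$, and the conclusion of Lemma~\ref{lm:link} holds for all pairs $(a_q,b_q)$ with $q\ge1$. We work on this good event.

\emph{Induction on the scales.} We claim that $\|Z_{\I_0\cup\dots\cup\I_q}\|\le\tau_q$. This holds for $q=0$. For $q\ge1$, write $u=u'+u''$, with $u'$ supported on $\I_0\cup\dots\cup\I_{q-1}$ and $u''$ on $\I_q$. Abbreviate $\tau=\tau_q$ and $Y=Y_q$. The induction hypothesis and completion of the square give
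\begin{align}
\pm u^\HH Zu-\tau\|u\|^2&\le-(\tau-\tau_{q-1})\|u'\|^2\pm2\Re\bigl((u'')^\HH Gu'\bigr)-(u'')^\HH(\tau\mp Y)u''\notag\\
&\le-(\tau-\tau_{q-1})\|u'\|^2+(Gu')^\HH(\tau\mp Y)^{-1}Gu'.\label{schur}
\end{align}
Now $(\tau\mp Y)^{-1}=\tau^{-1}\pm\tau^{-2}Y+\tau^{-2}Y(\tau\mp Y)^{-1}Y$ and $\|(\tau\mp Y)^{-1}\|\le L/\tau$. By Lemma~\ref{lm:link}, the last term of \eqref{schur} is at most
\[
\frac{\|u'\|^2}{N\tau}\Bigl(\ell-g+5+\frac{C\ell^{3/2}}{\sqrt{N\tau^2}}+\frac{CL\ell^2}{N\tau^2}\Bigr).
\]
Here $N\tau^2\ge s^{7/9}$, while $L\ell^2\le\ell^3\le Cs^{3/4}\log^3s$. The parenthesis is therefore at most $\ell$ for large $s$. On the other hand, \eqref{tau} gives
\[
\tau-\tau_{q-1}\ge\frac{\tau^2-\tau_{q-1}^2}{2\tau}=\frac\ell{N\tau}.
\]
So \eqref{schur} is nonpositive, which proves the claim. As $\tau_q\le x_1$, we get $\|Z\|\le x$ on the good event. This is \eqref{white}.

\emph{General covariance.} Assume $\|R_T\|=1$. Let $w_n=v_n+v_n'$, with independent $v_n'\sim\mathcal{CN}(0,I_T-R_T)$, and let $S_w$ be the sample covariance of the white vectors $w_n$. Then $S-R_T=\E[S_w-I_T\mid v_0,\dots,v_{N-1}]$. With $y=(1-1/s)x$, the inequalities of Markov and Jensen give
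\[
\PP[\|\Pu(S-R_T)\|>x]\le\frac sx\,\E\bigl(\|\Pu(S_w-I_T)\|-y\bigr)_+=\frac sx\int_y^\infty\PP[\|\Pu(S_w-I_T)\|>t]\,dt.
\]
For $t\ge y$, we have $Nh(t)\ge s-2$ and $Nh'(t)\ge Nh(y)/y\ge(s-2)/x$. By \eqref{white}, the right side is at most
\[
\frac{sT}{s-2}\int_{s-2}^\infty e^{-r+2r^{7/9}}dr\le CTe^{-s+s^{4/5}}.
\]
Bounded values of $s$ are covered by enlarging $C$. This proves Theorem~\ref{th:u}.

\subsection{Matching lower bounds: proof of Theorem \ref{th:sharp}}

The upper bound on $p_T$ follows from Theorems~\ref{th:b} and~\ref{th:u}. For the lower bounds, take $M=1$. By increasing $x$ if necessary, assume $s\ge\frac12\log T$. Fix $\delta\in(0,1/10)$ and put $\eta=\delta/30$. We show that along any subsequence on which $x$ converges in $[0,\infty]$, there is $c>0$ such that, eventually,
\begin{equation}\label{lower}
p_T\ge1-\exp\bigl(-cTe^{-(1+7\delta)s}\bigr)-e^{-3s}.
\end{equation}
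Since $\delta$ is arbitrary, both assertions of the theorem follow.

\emph{Test matrices.} In the unbiased case, let $u=d(0)$ and $A_T=\Pu(uu^\HH)=uu^\HH$, and let $A$ be the projection on the constants in $L^2[0,1]$.

In the biased case, choose a fixed unit vector $f\in L^2[0,1]$ with $I_{\sigma(f)}(x)\le(1+\delta)J(x)$ eventually. If $x$ has a positive finite limit, this is possible by continuity. If $x\to0$ or $x\to\infty$, then by \eqref{sandwich} it suffices that $f$ nearly maximize $\tr A_f^2$ or $\|A_f\|$, respectively. Put $u_t=\sqrt T\int_{t/T}^{(t+1)/T}f$, $A_T=\Pb(uu^\HH)$ and $A=A_f$.

In both cases $\|u\|\le1$, and testing against $D_\lambda u$ gives
\[
\|\widehat R_T-\E\widehat R_T\|\ge X(\lambda)\triangleq\tr D_\lambda A_TD_\lambda^\HH(S-R_T).
\]
Under the identification with step functions, $\|A_T-A\|_F\to0$, because convergence in $L^2$ implies uniform convergence of autocorrelations. Also $d(2\pi j/T)\to e^{2\pi\imath jt}$ in $L^2[0,1]$ for each $j$.

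Let $B$ be the matrix of the compression of $A$ to these exponentials with $|j|\le m$. Let $E_\lambda$ be the matrix with orthonormal columns $d(\lambda+2\pi j/T)$, $|j|\le m$. For a large fixed $m$ and all large $T$,
\[
\|D_\lambda A_TD_\lambda^\HH-E_\lambda BE_\lambda^\HH\|_F\le\eta\quad\text{for all }\lambda,
\]
and the eigenvalue sequences $\sigma$ of $A$ and $\tilde\sigma$ of $B$ satisfy $\|\sigma-\tilde\sigma\|\le\eta$.

\emph{Good frequencies.} Call $\lambda$ good if
\[
\|(I_T-R_T)^{1/2}E_\lambda\|_F^2=\sum_{|j|\le m}\bigl(1-\Upsilon_T(\lambda+2\pi j/T)\bigr)\le\eta^2.
\]
This sum converges in $L^1$ to $(2m+1)(1-\Upsilon)$, which is below $\eta^2/2$ on a set of positive measure. So the good set has measure bounded away from zero. Consider the points $\lambda_0+2\pi(2m+1)i/T$, $0\le i<\lfloor T/(2m+1)\rfloor$. By averaging over $\lambda_0$, we can arrange that at least $cT$ of them are good. Their matrices $E_\lambda$ have mutually orthogonal ranges.

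\emph{Comparison with white noise.} Write $v_n=L_1\xi_n$ and $w_n=(L_1+L_2)\xi_n$, where the $\xi_n$ are independent $\mathcal{CN}(0,I_{2T})$, $L_1=[R_T^{1/2},0]$ and $L_2=[0,(I_T-R_T)^{1/2}]$. The $w_n$ are white. Put $B_\lambda=E_\lambda BE_\lambda^\HH$ and $X_0(\lambda)=\tr B_\lambda(S_w-I_T)$. At the selected frequencies, the $X_0(\lambda)$ are independent copies of $X_{\tilde\sigma}$.

The difference $X(\lambda)-X_0(\lambda)$ is the centered average of a Hermitian form in the $\xi_n$, with matrix
\[
L_1^\HH(D_\lambda A_TD_\lambda^\HH-B_\lambda)L_1-L_2^\HH B_\lambda(L_1+L_2)-L_1^\HH B_\lambda L_2.
\]
At a good frequency this matrix has Frobenius norm at most $3\eta$. Since $I\le2h$, Lemma~\ref{lm:ch}(i) gives
\[
\PP[X_0(\lambda)-X(\lambda)>\delta x]\le e^{-Nh(10x)}\le e^{-5s}.
\]
Similarly, by Lemma~\ref{lm:ch}(i), (iii) and \eqref{scale}, for large $T$,
\[
\PP[X_{\tilde\sigma}>(1+\delta)x]\ge\PP[X_\sigma>(1+2\delta)x]-e^{-5s}\ge e^{-(1+7\delta)s},
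\]
because $(1+2\delta)^2(1+\delta)<1+6\delta$. Independence and the bound $Te^{-5s}\le e^{-3s}$ yield \eqref{lower}.

\section{Exponents in the ``Signal plus Noise'' model}\label{sec:signal}

\subsection{Model, assumptions, and results}

Suppose now that we observe $y_n=\alpha_n\zeta+v_n$. Here $\alpha\in\C^N$ is a deterministic channel, and the signal $\zeta\sim\mathcal{CN}(0,\Gamma_T)$ is independent of the noise. Let $\widehat R_T^{\rm bp}$ and $\widehat R_T^{\rm up}$ be the two estimators computed from the $y_n$. The following assumption contains the setting of \cite[Section III]{VCH}.

\begin{assumption}\label{as2}
$N/\log T\to\infty$, $p\triangleq\limsup\|\alpha\|^2\|\Gamma_T\|<\infty$, and either $\Gamma_T$ is Toeplitz or $N/\sqrt T\to\infty$.
\end{assumption}

\begin{theorem}\label{th:signal}
Under Assumptions~\ref{as} and~\ref{as2}, for every $x>0$,
\[
\limsup_{T\to\infty}\frac1N\log\PP\bigl[\|\widehat R_T^{\rm up}-R_T\|>x\bigr]\le-\min_{0\le y\le x}\Bigl\{h\Bigl(\frac yM\Bigr)+\frac{x-y}{M+p}\Bigr\}.
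\]
If $\Gamma_T=I_T$ and $\|\alpha\|^2\to p$, the limit exists and equality holds.
\end{theorem}

The minimum is attained at $y=\min\{x,M^2/p\}$. A white source therefore leaves the exponent unchanged exactly when $px\le M^2$. Beyond that point the exponent is affine in $x$.

\begin{remark}
The first inequality of \cite[Theorem 3]{VCH} asserts the exponent $h(x/M)$ for $\widehat R_T^{\rm bp}$ at every signal power. A restriction on the power is needed. Take $\Gamma_T=I_T$ and $\alpha=(\sqrt p,0,\dots,0)$. The nonnegative matrix $A=\Pb(d(0)d(0)^\HH)$ has norm at least $d(0)^\HH Ad(0)\ge2/3$, and $\|\widehat R_T^{\rm bp}-R_T\|\ge y_0^\HH Ay_0/N-M$. The error thus exceeds $x$ with probability at least $\exp(-3N(x+M)/(2p))$, which is larger than the asserted bound when $p$ is large.
\end{remark}

\subsection{Proof of Theorem \ref{th:signal}}

A unitary mixing of the $N$ series changes neither $\sum_ny_ny_n^\HH$ nor the law of the noise. We may therefore assume that $y_n=v_n$ for $n\ge1$ and that $y_0$ has covariance $R_T+\|\alpha\|^2\Gamma_T$. The bias $\|\alpha\|^2\Pu(\Gamma_T)/N$ tends to zero in norm, since either $\Pu(\Gamma_T)=\Gamma_T$ or we can use $\|\Pu(\Gamma_T)\|\le\|\Gamma_T\|_F\le\sqrt T\|\Gamma_T\|$. So the error is at most $X_1+X_2+o(1)$, where
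\[
X_1=\frac1N\Bigl\|\Pu\Bigl(\sum_{n\ge1}(v_nv_n^\HH-R_T)\Bigr)\Bigr\|,\qquad
X_2=\frac1N\bigl\|\Pu(y_0y_0^\HH-\E y_0y_0^\HH)\bigr\|
\]
are independent. Apply Theorem~\ref{th:u} with $N-1$ series and with one series. For each fixed $y\ge0$, it gives
\[
\PP[X_1\ge y]\le e^{-Nh(y/M)+o(N)},\qquad\PP[X_2\ge y]\le e^{-Ny/(M+p)+o(N)}.
\]
For a fixed integer $m$ and large $T$, the error event is covered by the events $\{X_1\ge jx/m,\ X_2\ge(x-(j+2)x/m)_+\}$, $0\le j\le m$. Letting $T\to\infty$ and then $m\to\infty$ proves the upper bound.

For $\Gamma_T=I_T$, choose $d=d(\lambda_T)$ with $M_T\triangleq\Upsilon_T(\lambda_T)\to M$. Since $dd^\HH$ is Toeplitz,
\[
d^\HH(\widehat R_T^{\rm up}-R_T)d=M_T\Bigl(\frac1N\sum_{n\ge1}e_n-1\Bigr)+(M_T+\|\alpha\|^2)\frac{e_0}N,
\]
with independent standard exponential variables $e_n$. Require the first term to exceed the minimizing $y$, and the second to be at least $x-y$. Cram\'er's theorem and independence give the matching lower bound.

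\appendix[Proof of Lemma \ref{lm:link}]

Put $n=ae^{-g}$ and $\I=\I(a,b)$, which we may assume nonempty. Split $u=f+f'$, where $f$ is supported on $\mathcal L=\{t\ge0:t+1<n\}$ and $f'$ on $T-1-\mathcal L$. Let $K=\I-\mathcal L$, a set of positive lags, and $K'=\I^+-\I^+$. Define
\[
Gu=(z\mathbf 1_K)*f+(z\mathbf 1_{-K})*f'.
\]
Since $\I$ is invariant under $t\mapsto T-1-t$, this vector equals $Zu$ on $\I$. It is supported within distance $n$ of $\I$, hence on $\I^+$.

A lag $k\in K$ either is at most $(T-1)/2$ or satisfies $a\le T-k<2b$. Together with \eqref{weight}, this gives
\begin{equation}\label{KK}
\omega(K)\le\log(b/a)+3,\qquad\omega(K')\le C\ell,\qquad T-|k|\ge a/2\quad(k\in K\cup K').
\end{equation}
Set $\chi=\sqrt Nz_K$ and $\tilde\chi=\sqrt Nz_{K'}$. The latter is real, and $\sqrt Nz_{-K}=\chi^*$. By Parseval's identity,
\begin{align}
N\|Gu\|^2&=\int|\chi|^2\bigl(|\hat f|^2+|\hat f'|^2\bigr)+2\Re\int\chi^2\hat f(\hat f')^*,\label{G1}\\
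N^2\|Z_{\I^+}Gu\|^2&\le2\int\tilde\chi^2|\chi|^2\bigl(|\hat f|^2+|\hat f'|^2\bigr).\label{G2}
\end{align}
We show that each of the functions $q=|\chi|^2,\ \chi^2,\ \tilde\chi^2|\chi|^2$ can be replaced by its mean in these integrals, up to a bounded error. Each $q$ is a stationary process in $\lambda$, because white noise is invariant under $D_\lambda$.

\emph{Covariance of $q$.} For $r\ge2$, the joint cumulant of the centered variables $\sqrt N\tr A_i(S-I_T)$, $1\le i\le r$, equals
\begin{equation}\label{cum}
N^{1-r/2}\sum_\varpi\tr\bigl(A_1A_{\varpi(2)}\cdots A_{\varpi(r)}\bigr),
\end{equation}
where $\varpi$ runs over the permutations of $\{2,\dots,r\}$. This follows by expanding $-N\log\det(I_T-N^{-1/2}\sum_it_iA_i)$. Here each $A_i$ is one of $Q_K,Q_{-K},Q_{K'}$ at some frequency, so a cumulant of order $r\le8$ has modulus at most $C\ell^{r/2}$. Using also $K\cap(-K)=\emptyset$, we obtain
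\begin{equation}\label{means}
\E|\chi|^2=\omega(K),\qquad\E\chi^2=0,\qquad\E\,\tilde\chi^2|\chi|^2\le C\ell^2.
\end{equation}

Let $Q,Q'$ be any two of $Q_K,Q_{-K},Q_{K'}$. By \eqref{KK}, their rows and columns have squared norm at most $2\sum_{j\ge a/2}j^{-2}\le C/a$. Parseval's identity gives
\begin{gather*}
\int|\tr Q(\lambda)Q'(0)|^2d\lambda\le2\sum_{j\ge a/2}j^{-2}\le\frac Ca,\\
\int\|Q(\lambda)Q'(0)\|_F^2d\lambda=\sum_{i,t,j}|Q(0)_{it}|^2|Q'(0)_{tj}|^2\le\frac{C\ell}a.
\end{gather*}
Expand $c(\lambda)={\rm Cov}(q(\lambda),q(0))$ in cumulants. It is a sum over partitions of at most eight factors, in each of which some block involves both frequencies $\lambda$ and $0$. Every trace in \eqref{cum} for that block contains, cyclically, a product $Q(\lambda)Q'(0)$. If the block has size two, we use the first estimate above. Otherwise we use the second, with $|\tr(UV)|\le\|U\|_F\|V\|_F$. Bounding the other blocks uniformly, we find
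\[
\|c\|_{L^2}\le C\ell^4a^{-1/2}.
\]

\emph{Uniform control.} Let $H$ be an interval of at most $2n$ integers, and let $q_H$ be the part of the Fourier series of $q-\E q$ with indices in $H$. By stationarity, the Fourier coefficients of $q-\E q$ are uncorrelated, and their variances are the Fourier coefficients of $c$. Hence
\[
\E|q_H(\lambda)|^2\le|H|^{1/2}\|c\|_{L^2}\le C\ell^4e^{-g/2}\le Cs^{-10}.
\]
Gaussian hypercontractivity \cite[Theorem 5.10]{Ja} states that a polynomial $Y$ of degree at most eight in Gaussian variables satisfies $(\E|Y|^s)^{1/s}\le Cs^4(\E|Y|^2)^{1/2}$ for $s\ge2$. It applies to $q_H(\lambda)$, so that $\PP[|q_H(\lambda)|>1/2]\le(C/s)^s\le e^{-s}$. After multiplication by a character, $q_H$ has degree at most $2n$. By Bernstein's inequality, $\|q_H\|_\infty$ is at most twice its maximum modulus on a grid of $Cn$ points. Therefore
\[
\PP[\|q_H\|_\infty>1]\le CTe^{-s}.
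\]

Each of $|\hat f|^2$, $|\hat f'|^2$ and $\hat f(\hat f')^*$ has its spectrum in an interval of at most $2n$ integers that does not depend on $u$. So, with probability at least $1-CTe^{-s}$, we have $|\int(q-\E q)\varphi|\le\int|\varphi|$ for every product $q\varphi$ occurring in \eqref{G1} and \eqref{G2}, simultaneously for all $u$. By \eqref{KK} and \eqref{means},
\[
N\|Gu\|^2\le(\omega(K)+1)\|u\|^2+2\|f\|\|f'\|\le(\log(b/a)+5)\|u\|^2,
\]
and $N^2\|Z_{\I^+}Gu\|^2\le C\ell^2\|u\|^2$. This proves the lemma.

\end{document}
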